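# Crossings of the Resonant Activation Curves in Asymmetric Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Brownian particle crosses a triangular barrier under a spatially uniform random telegraph force. Simulations have shown that the mean first passage times for different asymmetries, as functions of the correlation time of the force, cross twice at weak thermal noise and not at all at strong noise. We prove this behavior and make it quantitative. When the barrier is high and persists for both signs of the force, two such curves cross exactly twice, touch once, or stay apart, according to a single threshold. For weak forces the same holds at every noise intensity $D$, with a unique threshold $D_T$ that we determine with exponential accuracy. As $D\to0$, the two crossing times scale as $D^{4/3}$ and $De^{h/D}$, where $h$ is the barrier height. For strong forces the picture fails, and the curves cross at least four times.

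Pacs: 05.40.-a, 02.50.Ey

Resonant activation (RA) is the minimum shown by the mean time to pass a fluctuating barrier, as a function of the correlation time of the fluctuations. Doering and Gadoua [1] found it for a symmetric piecewise linear barrier. Bier and Astumian [2] and Van den Broeck [3] described slow switching by a two-state kinetic model, and Pechukas and Hänggi [4] showed that the effect is typical. Boguñá et al. [5] went one order further in the switching rate and located the minimum for a single linear slope. Reimann and Elston [6] gave a weak-noise escape rate for general potentials with thermal and dichotomous noise. Related escape laws have since been obtained for run-and-tumble particles [7–9].

The role of asymmetry was studied by Fiasconaro [10], and then by Fiasconaro and Spagnolo [11]. Their simulations show that the mean first passage time (MFPT) curves for different positions of the maximum invert their order between two correlation times $\tau_{C_L}$ and $\tau_{C_R}$. The inversion disappears above a noise intensity $D_T$. To our knowledge, the number of crossings, their positions and the threshold have not been obtained analytically.

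The aim of this work is to obtain them with proofs. Counting crossings requires control of the MFPT and its derivatives over all correlation times at once. For this purpose we put the exact MFPT in the form of the kinetic model of [2,3], and evaluate its coefficients uniformly with exponentially small error.

The Langevin equation is that of [10],
$$\dot x=-V'(x)+\eta(t)+\xi(t).$$
Here $\xi$ is Gaussian white noise with $\langle\xi(t)\xi(t')\rangle=2D\delta(t-t')$. The force $\eta=\pm a$ is a stationary telegraph process with correlation $a^2e^{-|t-t'|/\tau}$. The potential rises linearly from $V(0)=0$ to $h$ at $x_m=L/2+k$, and falls linearly to $V(L)=0$. The particle starts at a reflecting wall in $x=0$, and $T$ is the MFPT to $x=L$.

We compare two fixed positions $x_1<x_2$ of the maximum, and label the corresponding quantities by 1 and 2. With lengths in units of $L$ and times in units of $L^2/D$, the parameters are
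$$l=\frac{x_m}{L},\quad m=1-l,\quad \alpha=\frac{aL}{D},\quad\beta=\frac hD,\quad\lambda=\nu^2=\frac{L^2}{D\tau},$$
and the two slopes are $s=\beta/l$ and $\sigma=\beta/m$. The barriers persist for both signs of the force when, for some fixed $\delta\in(0,1)$,
$$\alpha\le(1-\delta)\min(s_2,\sigma_1).\tag{1}$$
The Kramers times of the frozen "down" and "up" configurations are then
$$T_{d}=\frac{(s+\sigma)\,e^{\beta-\alpha l}}{(s-\alpha)^2(\sigma+\alpha)},\qquad T_{u}=\frac{(s+\sigma)\,e^{\beta+\alpha l}}{(s+\alpha)^2(\sigma-\alpha)}.\tag{2}$$

We call the curves *separated* if $T_2>T_1$ for all $\tau$. They *touch* if $T_2\ge T_1$, with equality at exactly one $\tau$. They are *inverted* if $T_2-T_1$ has exactly two zeros $\tau_{C_L}<\tau_{C_R}$, both simple, and is negative between them. Positive constants $c,C$ may depend on $l_1,l_2,\delta$.

**Theorem 1.**

(i) For all parameters, the curves are separated if
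$$\sinh^2\alpha<(l_2-l_1)\,\kappa(\beta),\qquad \kappa(\beta)=\frac{\sinh\beta-\beta}{\cosh\beta-1}.$$
In particular, for any $a$ and $h$ they are separated at large $D$.

(ii) There is a $\beta_0$ such that each $\beta\ge\beta_0$ has a single threshold $\alpha_T$ in the range (1). The curves are separated for $\alpha<\alpha_T$, touch at $\alpha=\alpha_T$, and are inverted for $\alpha>\alpha_T$.

(iii) If $aL/h$ is small enough, there is a single threshold $D_T$ on the whole axis $D>0$. The curves are separated for $D>D_T$, touch at $D=D_T$, and are inverted for $D<D_T$.

(iv) Up to a relative error $O(e^{-c\beta})$, these thresholds solve
$$\frac1{T_{d,1}}+\frac1{T_{u,1}}=\frac1{T_{d,2}}+\frac1{T_{u,2}}.\tag{3}$$
In particular $\alpha_T=\alpha_c+O(1/\beta)$ and $D_T=(aL/\alpha_c)[1+O(aL/h)]$, where $\alpha_c$ is the positive root of $\cosh(\alpha l_2)/\cosh(\alpha l_1)=l_2/l_1$.

**Theorem 2.** Fix $a>0$ and $h$ satisfying (1), and let $D\to0$. In the original units,
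$$\tau_{C_L}\sim D^{4/3}\left[\frac{\ln(x_2/x_1)}{a^4h^3\,(x_1^{-2}-x_2^{-2})}\right]^{1/3},\qquad \tau_{C_R}\sim\sqrt{T_{u,1}T_{d,1}}\ \propto\ De^{h/D}.\tag{4}$$
The global minimum of each curve is asymptotic to $2T_d$, and is attained at
$$\tau_R\sim\left[\frac{x_m\,T_d}{h/x_m-a}\right]^{1/2}.\tag{5}$$

**Theorem 3.** Let $x_1+x_2=L$. If $aL/h$ is large enough, then for all sufficiently small $D$ the difference $T_2-T_1$ changes sign at least four times as $\tau$ varies.

Equation (5) is the counterpart for this barrier of the square-root law of [5]. It gives $\tau_R\propto D^{1/2}e^{(h-ax_m)/2D}$. The near independence of $\tau_R$ from the asymmetry, observed in [10], therefore does not persist as $D\to0$.

The formulas can be compared with the values reported in [10] for $L=1$, $h=2$, $a=1.2$, $k=\mp1/4$. With $X=e^{0.6/D}$, Eq. (3) reads $19.79X^3-178.8X^2-124.1X+101.7=0$. Its root $X\approx9.63$ gives $D_T\approx0.265$, against the reported $0.27$. At $D=0.18$, Eq. (4) gives $\tau_{C_R}\approx860$, against about $10^3$. It gives $\tau_{C_L}\approx0.017$, against about $0.1$; the corrections to this law are of relative order $\alpha^{-1/3}$, which is not small there. These comparisons are illustrations, since we have not estimated $\beta_0$.

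We begin the proofs with a bound valid for any potential. Let $T^\pm(x)$ be the MFPT from $x$ with $\eta(0)=\pm a$, and put $\psi=\lambda(T^--T^+)/2$. The backward equations are
$$(T^\pm)''+(\pm\alpha-V')(T^\pm)'=-(1\pm\psi),\qquad (T^\pm)'(0)=T^\pm(1)=0.\tag{6}$$
Write $\omega=\alpha(x-x')$ and $\langle\,\cdot\,\rangle=\iint_{0<x'<x<1}e^{V(x)-V(x')}(\cdot)\,dx'dx$. The MFPT without the force is $T_0=\langle1\rangle$.

**Lemma 1.** For every potential and every $\tau$, $\;T_0/\cosh\alpha\le T\le T_0\cosh\alpha$.

*Proof.* Run two telegraph processes, started from $+a$ and $-a$, independently until they agree and together afterwards. With a common thermal noise the two paths stay ordered, so $\psi\ge0$. Integrating (6), with $\psi=\psi(x')$, gives
$$T=\langle\cosh\omega-\psi\sinh\omega\rangle,\qquad 0\le\psi(0)/\lambda=\langle\sinh\omega-\psi\cosh\omega\rangle .$$
The first relation gives the upper bound. Subtracting $\tanh\alpha$ times the second gives
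$$T\cosh\alpha\ge\langle\cosh(\alpha-\omega)+\psi\sinh(\alpha-\omega)\rangle\ge T_0.\qquad∎$$

For the triangle, $T_0=(\cosh\beta-1)[1+(2l-1)\kappa]/\beta^2$ with $0<\kappa<1$. Hence $T_0(l_2)/T_0(l_1)\ge1+(l_2-l_1)\kappa$, and Lemma 1 gives the criterion of Theorem 1(i). It holds at large $D$ because $\kappa\sim\beta/3$ as $\beta\to0$. Since $\kappa$ is bounded below for $\beta\ge1$, we can also fix $\alpha_0>0$ such that the curves are separated whenever $\alpha\le\alpha_0$ and $\beta\ge1$.

We next solve (6) exactly. Put $u=-(T^++T^-)'/2$, $z=(T^+-T^-)/2$ and $\mathbf Y=(u,z',\nu z)$. Then
$$\mathbf Y'=A_{V'}\mathbf Y+\mathbf e_1,\qquad A_s=\begin{pmatrix}s&\alpha&0\\ \alpha&s&\nu\\0&\nu&0\end{pmatrix},\tag{7}$$
with $Y_1(0)=Y_2(0)=Y_3(1)=0$ and $T=\int_0^1u\,dx$.

Let $Z$ be the value $z(1)$ for the homogeneous solution starting from $(u,z',z)=(0,0,1)$. It satisfies $Z\ge1$ for $\lambda\ge0$, because the off-diagonal coefficients are nonnegative. In these variables the system is polynomial in $\alpha,\beta,\lambda$, so $Z$ and $N=TZ$ are entire functions.

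To first order in $\lambda$, the homogeneous equations are $(u\pm z')'=(V'\pm\alpha)(u\pm z')\pm\lambda$. Thus $Z=1+\lambda\langle\cosh\omega\rangle+O(\lambda^2)$, while $N(0)=\langle\cosh\omega\rangle$. It follows that $U=(Z-1)/\lambda$ and $M=(N-U)/\lambda$ are entire too, and
$$T=\frac{U+\lambda M}{1+\lambda U}.\tag{8}$$
This is the kinetic formula of [2,3], made exact by letting its coefficients depend on $\lambda$. We set $K=M/U$.

The eigenvalues of $A_s$ are $s+w$, where
$$(w+s)(w^2-\alpha^2)=\lambda w.\tag{9}$$
This is the cubic of [5]. Under (1) its roots are $-Q<-y<\bar y$, with $0<y\le\alpha\le\bar y$ and $Q\ge s$. Let $R$ be the value of $Q$ when $s$ is replaced by $\sigma$. Define
$$e^{\Psi}=\frac{\bar y\,G(y)+y\,G(-\bar y)}{y+\bar y},\qquad G(w)=e^{lw}\Big(1-\frac ws\Big)\Big(1-\frac wQ\Big)\Big(1+\frac wR\Big).\tag{10}$$

**Lemma 2.** Assume (1), $\alpha\ge\alpha_0$ and $\beta$ large. Put $\varepsilon=\beta^Ce^{-\delta\beta}$ and $\zeta=y/\alpha$. Uniformly in $\lambda\ge0$,
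$$K=\frac l{\beta^2}\,e^{\beta-\Psi}\,[1+O(\varepsilon)],\qquad \Psi=ly+O(\zeta).\tag{11}$$
Moreover $K\ge\beta^{-C}e^{\delta\beta}$, $\;U\ge\beta^{-C}e^\beta/(1+\lambda)$, and
$$U(0)=\tfrac12(T_u+T_d)[1+O(\varepsilon)],\qquad M(0)=T_uT_d\,[1+O(\varepsilon)].\tag{12}$$
The $O(\varepsilon)$ errors keep their order under two differentiations in $\alpha,\beta,\lambda$. The first two derivatives of $\ln U$ and $\ln M$ are $O(\beta^C)$.

*Proof.* The vector $\mathbf n=(-1,0,\alpha/\nu)$ satisfies $A_s\mathbf n=-s\mathbf e_1$ for every $s$. Put $\mathbf X=\beta\mathbf Y-l\mathbf n$ for $x<l$, and $\mathbf X=\beta\mathbf Y+m\mathbf n$ for $x>l$. Then $\mathbf X$ solves the homogeneous system and jumps by $\mathbf n$ at the maximum. Also $\mathbf X(0)+l\mathbf n$ is parallel to $\mathbf e_3$, and $X_3(1)=mn_3$. Integrating $(\mathbf n\cdot\mathbf Y)'=-V'u-1$ on each slope gives
$$\beta^2T=\mathbf n\cdot[\,l\mathbf X(0)-\mathbf X(l^-)+m\mathbf X(1)\,]-m\,\mathbf n\cdot\mathbf n-\beta(l-m).\tag{13}$$

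Let $E=e^{lA_s}$, $F=e^{mA_{-\sigma}}$, $\mathbf g=E\mathbf e_3$ and $\mathbf f=F\mathbf e_3$, so that $Z=\mathbf f\cdot\mathbf g$. The matrices $E,F$ are symmetric, with determinants $e^{2\beta},e^{-2\beta}$. We use $B\mathbf a\times B\mathbf b=(\det B)B^{-1}(\mathbf a\times\mathbf b)$ for symmetric $B$, and $\mathbf n\times\mathbf e_3=\mathbf e_2$. The boundary conditions then give
$$\begin{aligned}
Z\mathbf X(0)&=-lZ\mathbf n+(mn_3-\mathbf f\cdot\mathbf n+l\,\mathbf f\cdot E\mathbf n)\,\mathbf e_3,\\
Z\mathbf X(l^-)&=-le^{2\beta}\,\mathbf f\times E^{-1}\mathbf e_2+(mn_3-\mathbf f\cdot\mathbf n)\,\mathbf g,\\
Z\mathbf X(1)&=-l\,\mathbf e_3\times F^{-1}E^{-1}\mathbf e_2+mn_3F\mathbf g+e^{-2\beta}\,\mathbf e_3\times F^{-1}(\mathbf n\times\mathbf g).
\end{aligned}\tag{14}$$

The eigenvalues of $A_s$ are $p_1=-q=s-Q$, $p_2=s-y$ and $p_3=s+\bar y$. They satisfy $p_1+p_2+p_3=2s$, $qp_2p_3=\lambda s$ and $Qy\bar y=s\alpha^2$. The eigenvectors are $\mathbf v_j=(\alpha/(p_j-s),1,\nu/p_j)$, with
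$$|\mathbf v_j|^{-2}=\frac{p_j(p_j-s)}{\prod_{i\ne j}(p_j-p_i)}.$$
The largest eigenvalue of $A_{-\sigma}$ is $r=R-\sigma$, with eigenvector $\boldsymbol\phi=(\alpha/R,1,\nu/r)$. Its other eigenvalues are at most $\alpha-\sigma$. From $\lambda/q=Q-\alpha^2/Q$ and $\lambda/r=R-\alpha^2/R$ we get
$$(\mathbf n\times\boldsymbol\phi)\cdot\mathbf v_1=\frac{Q+R}{\nu},\qquad \boldsymbol\phi\cdot\mathbf v_2=\frac{Q+R}{p_2}\Big(1-\frac{\bar y}R\Big),\qquad\boldsymbol\phi\cdot\mathbf v_3=\frac{Q+R}{p_3}\Big(1+\frac yR\Big).$$

Define $\lambda U^*$ from $Z$ by keeping only the mode $r$ of $F$ and the modes $p_2,p_3$ of $E$. Define $\lambda M^*$ from the term $l\beta^{-2}e^{2\beta}(\mathbf n\times\mathbf f)\cdot E^{-1}\mathbf e_2$ of $N$ by keeping only the modes $r$ and $p_1$. Substitution gives
$$M^*=\frac l{\beta^2}\,\frac{(Q+R)\,qQ\;e^{mr+l(p_2+p_3)}}{\lambda\,r|\boldsymbol\phi|^2\,(Q-y)(Q+\bar y)},\qquad \frac{U^*}{M^*}=\frac{\beta^2}l\,e^{\Psi-\beta}.\tag{15}$$
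Both functions are analytic at $\lambda=0$, where $M^*=T_uT_d$ and $U^*=(T_u+T_d)/2$.

We have $q,r\le\nu\le p_3$. Hence $\bar y-\alpha^2/\bar y=\lambda/p_3\le R-\alpha^2/R$, which gives $\bar y\le R$. Both terms of (10) are therefore nonnegative. The first, divided by $e^{ly}$, lies in $[\delta^2/2,2]$ and equals $1+O(\zeta)$. The second is at most $\zeta(1+\bar y/s)^2e^{-l\bar y}\le\zeta$ for $\beta\ge2$. This proves $\Psi=ly+O(\zeta)$.

Put $\mathcal E=e^{mr+lp_3}$ and $\mathcal E'=\mathcal Ee^{lp_2}$. Using $q/\lambda\ge1/Q$, $r|\boldsymbol\phi|^2\le3R$ and $\bar y\le Q\le s+\nu$ in (15), we find
$$M^*\ge\frac{\beta^{-C}\mathcal E'}{1+\lambda},\qquad U^*\ge\frac{\beta^{-C}\mathcal E}{1+\lambda}.\tag{16}$$

It remains to bound the omitted terms. By (1), $lp_2\ge\delta\beta$ and $m(\sigma-\alpha)\ge\delta\beta$. The determinants then give
$$\|E\|\|F\|=\mathcal E,\qquad e^{2\beta}\|E^{-1}\|\|F\|=\mathcal E',\qquad \|F^{-1}\|\le e^{(2-\delta)\beta}\|F\|.$$
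In each retained term, the discarded modes are smaller by a factor at most $e^{-\delta\beta}$. If $\nu$ is bounded away from zero, then $|\mathbf n|=O(\beta)$, and (13) and (14) yield
$$|U-U^*|\le\frac{\varepsilon\,\mathcal E}{1+\lambda},\qquad|M-M^*|\le\frac{\varepsilon\,\mathcal E'}{1+\lambda}.\tag{17}$$

For real parameters, both matrices are symmetric with spectral gaps at least $\alpha_0$. A sufficiently small fixed complex displacement of $(\alpha,\beta,\nu)$ therefore moves the eigenvalues by a bounded amount and keeps the spectral projections bounded. So (17) persists in such a neighborhood, with the right sides evaluated at its real center. The same is true of the bounds $|U^*|\le\beta^C\mathcal E/(1+\lambda)$ and $|M^*|\le\beta^C\mathcal E'/(1+\lambda)$. The maximum principle, applied on a small fixed circle around $\lambda=0$, removes the restriction on $\nu$. Cauchy's estimates and (16) complete the proof. ∎

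For bounded $\alpha$ we also need a monotonicity property. Put $\theta=\lambda/\beta$. Equation (9) becomes $(1+lw/\beta)(w^2-\alpha^2)=\theta lw$. Hence, on compact sets of $\alpha>0$ and $\theta\ge0$, $\Psi$ is analytic in $(\alpha,\theta,1/\beta)$ near $1/\beta=0$. Its value there is
$$\Psi_0=-b+\ln\Big(\cosh\Omega+\frac b\Omega\sinh\Omega\Big),\qquad b=\frac{\theta l^2}2,\quad\Omega^2=\alpha^2l^2+b^2.$$

**Lemma 3.** For $\alpha>0$ and $\theta\ge0$, $\;\partial_\theta\partial_l\Psi_0<0$.

*Proof.* Let $S_j=(\Omega^{-1}\partial_\Omega)^j\cosh\Omega$, which are all positive. Differentiation gives
$$l\,\partial_l\Psi_0=\alpha^2l^2\,\frac{S_1-bS_2}{S_0+bS_1}.$$
At fixed $\alpha l$ we have $\partial_bS_j=bS_{j+1}$. The $b$-derivative of the fraction thus has the sign of
$$-(S_0S_2+S_1^2)+b(S_0S_2-S_1^2)+b^2(S_1S_2-S_0S_3)+b^3(S_2^2-S_1S_3).$$
By their product expansions, $S_0$ and $S_1$ are strictly log-concave in $\Omega^2$. This means $S_1^2>S_0S_2$ and $S_2^2>S_1S_3$, and consequently $S_1S_2>S_0S_3$.

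At fixed $\Omega$ the cubic is therefore convex on $0\le b\le\Omega$. It is negative at $b=0$. The endpoint $b=\Omega$ corresponds to $\alpha l=0$, where the fraction equals $2\int_0^1xe^{-2bx}dx$ and has negative derivative. So the cubic is negative there too, and hence on the whole interval. ∎

*Proof of Theorem 1(ii)–(iv).* Put $\varrho=K_2/K_1$ and $\lambda_*=e^{-\delta\beta/4}$. For $\lambda\ge\lambda_*$ we write (8) as $T=K[1+1/(\lambda K)]/[1+1/(\lambda U)]$. Lemma 2 gives
$$\ln\frac{T_2}{T_1}=\ln\frac{l_2}{l_1}-\Psi(l_2)+\Psi(l_1)+O(\beta^Ce^{-\delta\beta/2}),\tag{18}$$
and the error may be differentiated once in $\lambda$. For $\lambda\le\lambda_*$ we use the identity
$$Z_1Z_2(T_2-T_1)=U_2-U_1+\lambda(M_2-M_1)+\lambda^2M_1U_2(\varrho-1).\tag{19}$$
In this range $U_i$ and $M_i$ equal their values (12) up to a relative error $O(\lambda_*\beta^C)$.

Suppose first that $\alpha\to\infty$ under (1), so that also $\beta\to\infty$. By (2) and (12), on $[0,\lambda_*]$ the quantities $\varrho$, $U_1/U_2$ and $(M_2-M_1)/(U_2\sqrt{M_1})$ all tend to zero. With $v=\lambda\sqrt{M_1(0)}$, the right side of (19) divided by $U_2$ is
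$$1-v^2+o(1)(1+v^2),$$
and its $v$-derivative is $-2v+o(1)(1+v)$. There is thus exactly one zero in $(0,\lambda_*]$. It is simple and satisfies
$$\lambda^{-2}\sim T_{u,1}T_{d,1}.\tag{20}$$

For $\lambda\ge\lambda_*$, put $t=y/s$. Equation (9) reads $\lambda=(1-t)(\alpha^2/t-\beta^2t/l^2)$, from which
$$\partial_l(ly)=\frac{2\alpha\zeta^3(1-t)}{1+\zeta^2(1-2t)}.$$
Since $t\le1-\delta$, this is comparable to $\alpha\zeta^3$. It also shows that the values of $\zeta$ for $l\in[l_1,l_2]$ are comparable to each other. Therefore $\Delta=l_2y_2-l_1y_1$ is comparable to $\alpha\zeta^3$, and $\Psi(l_2)-\Psi(l_1)=\Delta+O(\zeta)$.

As $\lambda$ grows, $\zeta$ decreases from nearly 1 to 0. So (18) is negative at first and positive in the end, and can vanish only on an interval where $c\le\alpha\zeta^3\le C$. On that interval $\zeta\to0$, $\lambda$ is polynomially bounded in $\beta$, and
$$\zeta\sim\frac{\alpha\beta}{l\lambda},\qquad\Delta\sim\frac{\alpha^4\beta^3(l_1^{-2}-l_2^{-2})}{\lambda^3},\qquad\lambda\partial_\lambda\Delta\sim-3\Delta.\tag{21}$$
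The remainder $O(\zeta)$ keeps its order under $\lambda\partial_\lambda$. This follows from (10), because by (9) $y,\bar y,Q,R$ have bounded logarithmic derivatives with respect to $\ln\lambda$ there. Hence (18) is strictly increasing on the interval and has one simple zero, at which $\Delta\sim\ln(l_2/l_1)$. We conclude that there is an $\alpha_1$ such that the curves are inverted whenever $\alpha\ge\alpha_1$ and (1) holds.

Now let $\alpha_0\le\alpha\le\alpha_1$ and let $\beta$ be large. Since $y\le\alpha^2s/\lambda$, Eq. (11) gives $\Psi=O(1/\theta)$. So (18) is positive for $\theta\ge\Theta$, where $\Theta$ is a large constant. On $0\le\theta\le\Theta$, Lemmas 2 and 3 give $\partial_\lambda\varrho\ge c/\beta$. They also show that (18) has positive derivative on $[\lambda_*,\Theta\beta]$.

On $(0,\lambda_*]$, Eq. (19) shows that $T_2-T_1$ is a positive multiple of
$$H=\varrho-1+\frac{h_1}\lambda+\frac{h_2}{\lambda^2},\qquad h_1=\frac{M_2-M_1}{M_1U_2},\quad h_2=\frac{U_2-U_1}{M_1U_2}.$$
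By (12), $M_i\sim l_i^2e^{2\beta}/\beta^4$ and $U_i\sim l_i\cosh(\alpha l_i)e^\beta/\beta^2$. Thus $h_1$ and $h_2$ are positive and exponentially small, and the first two derivatives of their logarithms are $O(\beta^C)$. With primes denoting $\partial_\lambda$,
$$(\lambda H)''=2\varrho'+\lambda\varrho''+h_1''+\frac{2h_2}{\lambda^3}[1+o(1)]>0,$$
because $\varrho'\ge c/\beta$ dominates the two exponentially small middle terms.

So $\lambda H$ is strictly convex on $(0,\lambda_*]$ and tends to $+\infty$ at zero. Combined with the monotonicity beyond $\lambda_*$, this leaves three possibilities. The curves are separated, they are inverted, or they touch at a double zero in $(0,\lambda_*)$.

At a double zero, $H'=0$ gives $h_1/\lambda+h_2/\lambda^2\le2\lambda\varrho'=O(\lambda_*\beta^C)$. Then $H=0$ gives
$$\varrho(0)=1+O(\lambda_*\beta^C).\tag{22}$$
At the same point, since $\Psi_0=\ln\cosh\alpha l$ for $\theta=0$,
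$$\partial_\alpha H=l_1\tanh\alpha l_1-l_2\tanh\alpha l_2+O(1/\beta)\le-c,\qquad\beta\,\partial_\beta H=O(1/\beta).\tag{23}$$

Consider either of two paths: increasing $\alpha$ at fixed $\beta$, or increasing $\alpha$ and $\beta$ in proportion. By (23) and $H''>0$, the curves are separated just before any touching point and inverted just after it. Both of these states are open conditions, because the zeros stay locally away from $\lambda=0$ and $\lambda=\infty$. A path therefore contains at most one touching point. It contains one because the curves are separated at $\alpha_0$ and inverted at $\alpha_1$. This proves (ii).

Decreasing $D$ at fixed $a$ and $h$ is the second path. If $aL/h$ is small, (1) holds with $\delta=1/2$. Moreover, (i) then covers all $\beta\le\beta_0$, since $\kappa\ge c\beta$ there. This proves (iii).

Finally, by (12), Eq. (22) is Eq. (3) up to an exponentially small error. The ratio of the two sides of (3) is $l_2\cosh(\alpha l_1)/[l_1\cosh(\alpha l_2)]+O(1/\beta)$. As in (23), its logarithmic derivative along either path is bounded away from zero. This proves (iv). ∎

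*Proof of Theorem 2.* Here $\alpha$ is proportional to $\beta$ and tends to infinity. Equations (20) and (21), with $\Delta\sim\ln(l_2/l_1)$, give (4).

For $\lambda\le\Theta\beta$ with $\Theta$ fixed, Eq. (9) gives $y'\sim-1/[2(s-\alpha)]$, while the derivative of $\Psi-ly$ is $O(\beta^{-2})$. Hence $K'/K\sim l/[2(s-\alpha)]$. For $\lambda\ge\Theta\beta$ we have $l(\alpha-y)\ge c\Theta$, so that $K\ge2K(0)$ if $\Theta$ is large. It follows that $T\ge K(0)(1+c\lambda_*/\beta)$ for all $\lambda\ge\lambda_*$.

For $\lambda\le\lambda_*$, we write (8) as $T=K+(U-K)/(1+\lambda U)$. Since $K/U\to0$,
$$T-K(0)\sim\lambda K'(0)+\frac1{\lambda+1/U(0)}.$$
The minimum lies at $\lambda\sim K'(0)^{-1/2}\ll\lambda_*$. There $T-K(0)\sim2\sqrt{K'(0)}$, which is less than $cK(0)\lambda_*/\beta$, so the minimum is global. Since $K(0)\sim2T_d$, this gives (5). ∎

We turn last to forces stronger than all the slopes, and return to the original units.

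*Proof of Theorem 3.* Let $D\to0$ at fixed $\tau$. Between switches, the drift has the sign of $\eta$ and is bounded away from zero. The path therefore converges in probability to the one without thermal noise, which waits at the wall until $\eta$ switches, as noted in [5].

The limiting path reaches $L$ with positive speed. The passage times have uniform exponential tails, because a sufficiently long stretch with $\eta=+a$ ends the passage with probability at least $1/2$. Hence $T$ tends to the run-and-tumble MFPT $T^{\rm rt}$ (compare [9]).

The equations for $T^{\rm rt}$ are (6) without the second derivatives, with $\psi(0)=1$ and $T^+(L)=0$. With $j=1+\psi$ they give
$$T^{\rm rt}=\tau+\int_0^L\frac{j\,dx}{a-V'},\qquad\tau j'=\frac{V'j}{a^2-V'^2}+\frac1{a+V'},\qquad j(0)=2.$$
We evaluate this in three regimes, using $x_2=L-x_1>L/2$.

1. As $\tau\to0$, $\;\tau\ln T^{\rm rt}\to h/(a^2-h^2/x_m^2)$. Hence $T_2^{\rm rt}<T_1^{\rm rt}$.
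2. For $\tau=h/a^2$ and $a\to\infty$, the function $J=j/a$ tends to the solution of $hJ'=V'J+1$, $J(0)=0$. So $T^{\rm rt}$ tends to $T_0$ at noise intensity $h$, and $T_2^{\rm rt}>T_1^{\rm rt}$ for large $a$.
3. As $\tau\to\infty$, $\;j\to2$ and
$$T^{\rm rt}-\tau\to\frac{2L}a+\frac{2h^2L}{a\,[a^2x_m(L-x_m)+ah(2x_m-L)-h^2]}.$$
Hence $T_2^{\rm rt}<T_1^{\rm rt}$.

Fix a large $a$, and three increasing values of $\tau$ at which $T_2^{\rm rt}-T_1^{\rm rt}$ has the signs $-,+,-$. These signs persist for $T_2-T_1$ at small $D>0$. At such a $D$, we show that both ends of the $\tau$ axis have the sign $+$.

As $\tau\to0$, the maximum principle for the dimensionless equation $z''-V'z'-\lambda z=\alpha u$ gives $\|z\|_\infty\le\alpha\|u\|_\infty/\lambda$. Solving $u'=V'u+\alpha z'+1$ and integrating by parts then shows that $T\to T_0$, which is larger for $x_2$.

As $\tau\to\infty$, $T$ tends to the mean of the two frozen passage times. For small $D$, Laplace's method gives this mean as
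$$\frac{De^{aL/D}\,[1+o(1)]}{2\,(a+h/x_m)\,(a-h/(L-x_m))},$$
which is also larger for $x_2$. The signs are therefore $+,-,+,-,+$. ∎

In summary, the double crossing found in [10,11] is a theorem for high barriers that persist under the force. It appears at a single threshold, where the mean escape rates of the frozen configurations are equal for the two asymmetries. The crossing times follow the laws (4), and strong forces produce further crossings. Uniqueness of the threshold on the whole $D$ axis has been proved for small $aL/h$. For the other forces satisfying (1), we have proved inversion at small $D$ and separation at large $D$, and uniqueness in between remains open. All results concern the single barrier with a reflecting wall, and we make no claim about the current in a periodic ratchet.

**References**

[1] C. R. Doering and J. C. Gadoua, Phys. Rev. Lett. **69**, 2318 (1992).

[2] M. Bier and R. D. Astumian, Phys. Rev. Lett. **71**, 1649 (1993).

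[3] C. Van den Broeck, Phys. Rev. E **47**, 4579 (1993).

[4] P. Pechukas and P. Hänggi, Phys. Rev. Lett. **73**, 2772 (1994).

[5] M. Boguñá, J. M. Porrà, J. Masoliver and K. Lindenberg, Phys. Rev. E **57**, 3990 (1998).

[6] P. Reimann and T. C. Elston, Phys. Rev. Lett. **77**, 5328 (1996).

[7] T. Demaerel and C. Maes, *Active processes in one dimension*, arXiv:1801.01894.

[8] E. Woillez, Y. Zhao, Y. Kafri, V. Lecomte and J. Tailleur, *Activated escape of a self-propelled particle from a metastable state*, arXiv:1904.00599.

[9] M. Guéneau, S. N. Majumdar and G. Schehr, *Run-and-tumble particle in one-dimensional potentials: mean first-passage time and applications*, arXiv:2409.16951.

[10] A. Fiasconaro, *Resonant activation in asymmetric potentials*, arXiv:0805.2406.

[11] A. Fiasconaro and B. Spagnolo, Phys. Rev. E **83**, 041122 (2011).
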